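\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\setlist{nosep}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OTild}{\widetilde{O}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\test}{\mathsf{Test}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{\bf Fully Bandit Algorithms for Markov Decision Processes\\ and $k$-Item Prophet Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

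\begin{document}
\maketitle

\begin{abstract}
Markov Decision Processes (MDPs) are the standard model of sequential decisions under uncertainty. Algorithms that learn an MDP normally watch the states it visits. In the \emph{fully bandit} model the learner instead submits a policy and gets back one number, the total reward of the episode. For $H$ stages, $k$ states per stage, $A$ actions and $T$ episodes, the best known regret bounds were roughly $A^{H/2}\sqrt T$ from below and $(Ak)^H\sqrt T$ from above.

\smallskip
We close this exponential gap. Up to $\poly(k,H,\log T)$ factors, the optimal regret is
\[
\min\Big\{T,\sqrt{A\,\beta^{H-1}\,T}\Big\},\qquad\text{where}\quad \beta=\frac{A^2(k-1)}{A+k-2},
\]
and a polytime algorithm attains it. For the main application of the model, $k$-Item Prophet Inequality with $n$ random variables, we remove the exponential dependence altogether. We obtain $\OTild(\poly(n,k)\sqrt T)$ regret for arbitrary distributions on $[0,1]$. The previous $\sqrt T$ bound was exponential in $k$ and needed finite supports.

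\smallskip
Both algorithms use the bounding functions of Gatmiry, Kesselheim, Singla, and Wang, which are regret upper bounds that can be measured while playing only good policies. The main new ingredient is to weight each state by the \emph{root mean square} of its visit probability under a random policy.
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

Many stochastic optimization problems are episodic MDPs: a policy moves through a sequence of states, takes an action in each, and collects rewards. When the MDP is unknown, a learner has to find a good policy by running policies repeatedly. If it sees the visited states and their rewards, then $T$ episodes cost $\OTild(\sqrt T)$ regret, with a leading factor polynomial in the size of the MDP~\cite{AOM17}. The same holds if it sees the visited states and only the sum of the rewards~\cite{EMM21,CKKM21}.

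Much less is understood when the states are hidden as well. Gatmiry, Kesselheim, Singla, and Wang~\cite{GKSW24} showed that the total reward alone suffices for $\OTild(\poly(n)\sqrt T)$ regret in two particular problems, Prophet Inequality and Pandora's Box. Zhuo, Gupta, and Nagarajan~\cite{ZGN26} extended this approach to all MDPs. They showed that $\sqrt T$ regret is still possible, but that its leading factor must be exponential in the horizon. Their upper and lower bounds are exponentially far apart, which leaves the following question.
\begin{quote}
\emph{What is the exact exponential price of learning an MDP from its total reward alone, and do the classical selection problems have to pay it?}
\end{quote}
There are two reasons to want a sharp answer.
\begin{itemize}[leftmargin=*]
\item Black-box policy search methods, such as evolution strategies and random search~\cite{SHCSS17,MGR18}, work by comparing the total rewards of policies. The answer gives the worst-case limit of all methods that use only this information.
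\item A policy is often executed by someone else, or on private data, and only its outcome is reported. The answer tells us what is lost by not logging trajectories.
\end{itemize}
We determine the exponential price for general MDPs, and we show that $k$-Item Prophet Inequality does not pay it. Throughout, $\OTild(\cdot)$ hides logarithmic factors.

\subsection{MDPs under Fully Bandit Feedback}

An episodic MDP has $H$ stages. Stage $h$ has a set $\St_h$ of at most $k$ states, and $\St_1=\{s_1\}$. Each state has at most $A$ actions. Taking an action produces a random reward in $[0,1]$ and, if $h<H$, a random state of $\St_{h+1}$. Their joint law depends only on the state and the action. The total reward of every execution lies in $[0,1]$. A \emph{policy} $\pi$ assigns an action to each state. We write $V(\pi)$ for its expected total reward and $\opt:=\max_\pi V(\pi)$.

\head{Fully Bandit Feedback.}
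The learner knows the states and actions, but not the transitions or rewards. In episode $t\in[T]$ it submits a policy $\pi^{(t)}$. The policy is executed once, and the learner is told the total reward and nothing else. The \emph{total regret} is
\[
\textstyle T\cdot\opt-\E\big[\sum_{t=1}^T V(\pi^{(t)})\big].
\]
This is the model of~\cite{ZGN26}, who prove an upper bound of $O\big(H^2(Ak)^H\sqrt{HkAT\log T}\big)$ and a lower bound of order $A^{H/2}\sqrt T$. Our first main result improves both and makes them meet.

\begin{Theorem}\label{thm:mdp}
Let $A,k\ge2$ and $\beta:=\frac{A^2(k-1)}{A+k-2}$. For MDPs under fully bandit feedback:
\begin{enumerate}[label=(\roman*)]
\item There is a polytime algorithm with regret $O\big(k^{4.5}H^{2.5}\sqrt{A\beta^{H-1}T}\,\log^{2.5}T\big)$.
\item Every algorithm has regret at least $\frac1{24}\min\big\{T,\sqrt{A\beta^{H-1}T}\big\}$ on some instance, even if it may submit randomized, history-dependent policies.
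\end{enumerate}
\end{Theorem}

So each additional stage multiplies the optimal regret by $\sqrt\beta$, where previously this factor was only known to lie between $\sqrt A$ and $Ak$. We have $\beta=A$ for $k=2$, and $\beta$ increases strictly to $A^2$ as $k\to\infty$. Hence the earlier lower bound has the right exponent only for $k=2$. In the other direction, the regret never exceeds $A^H\sqrt T$ by more than polynomial factors, however many states there are. We do not determine the optimal polynomial factor in $k$ and $H$.

\begin{Remark}[Black-Box Policy Search]
Suppose we only want to output a policy that is $\epsilon$-optimal in expectation, for $\epsilon<1/16$. Up to $\poly(k,H)$ and logarithmic factors, this takes $A\beta^{H-1}/\epsilon^2$ episodes. For the upper bound, output a uniformly random one of the policies played in Theorem~\ref{thm:mdp}(i). The lower bound is Lemma~\ref{lem:lower}.
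\end{Remark}

\subsection{$k$-Item Prophet Inequality under Bandit Feedback}

In $k$-Item Prophet Inequality~\cite{HKS07,Ala14}, independent values $X_1,\ldots,X_n\in[0,1]$ are revealed in order. Each must be accepted or rejected on the spot, at most $k\le n$ can be accepted, and the reward is their sum. For example, a seller with $k$ copies of an item posts prices to $n$ buyers and wants to maximize welfare. The optimal online policy uses a threshold $\tau_{i,j}$ for $X_i$ when $j$ copies remain.

In the bandit version the distributions are unknown. In each of $T$ rounds the learner submits thresholds $(\tau_{i,j})$ and sees only the sum of the accepted values. Regret is measured against the optimal online policy that knows the distributions.

For $k=1$, \cite{GKSW24} obtain $O(n^3\sqrt T\log T)$ regret and prove an $\Omega(\sqrt T)$ lower bound. For general $k$, \cite{ZGN26} obtain $O(n^{2k+1}A^k\sqrt{T\log T})$ regret when every distribution has support size at most $A$. They view the problem as an ``ordered'' MDP, and show that exponential dependence on $k$ is necessary for that class. Our second main result shows that the problem itself is much easier than its class.

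\begin{Theorem}\label{thm:prophet}
For $k$-Item Prophet Inequality with arbitrary unknown distributions on $[0,1]$, there is a polytime algorithm with regret $O(n^4k^2\sqrt T\log T)$ that observes only the total reward of each round.
\end{Theorem}

\subsection{High-Level Techniques}

Our starting point is the key idea of~\cite{GKSW24}. They keep a set of candidates for each decision, and play only policies built from candidates. To shrink the sets they design a \emph{bounding function}, which upper bounds the regret of a candidate and can be measured without leaving the sets. In an MDP, the natural bounding function of action $a$ at state $s$ is
\[
\delta(s,a)~=~W(s)\cdot\big(V^*(s)-Q^*(s,a)\big).
\]
Here the second factor is the loss from taking $a$ at $s$, and the weight $W(s)$ describes how likely we are to visit $s$. Changing the action at $s$ changes the expected total reward by a visit probability times a difference of $Q$-values. So products of this form can be observed even though neither factor can.

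Everything depends on the choice of $W$. In~\cite{GKSW24} it is the \emph{largest} visit probability of a candidate policy. In a general MDP we do not know which policy attains it, so~\cite{ZGN26} use the \emph{mean} visit probability of a uniformly random candidate policy. We follow both papers in refining backwards from the last stage, and we follow~\cite{ZGN26} in using random policies and stage-dependent elimination thresholds.

\head{Root Mean Square Weights.}
The mean discards useful information. Suppose a signal of size $\epsilon$ lies behind a hidden sequence of $H$ actions. Averaging over random policies needs about $A^{2H}/\epsilon^2$ episodes to see it. Trying $A^H$ random policies for $1/\epsilon^2$ episodes each is much cheaper. The \emph{root mean square} of the visit probability accounts for both strategies and everything between them. We give a multi-scale test that measures the resulting bounding function at scale $\eta$ in $\OTild(A/\eta^2)$ episodes.

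\head{Where $\beta$ Comes From.}
We then need to know how fast this weight can decay along the trajectories of a fixed policy. A second-moment calculation shows that if the trajectories use $m$ states of a stage, the squared weight drops by a factor of at most $A^2m/(A+m-1)$. Every stage has a state that a random policy visits with probability at least $1/k$, and the calculation can be restarted from such a state. This leaves $m=k-1$ states, which gives $\beta$. The calculation is tight when probability is spread evenly over $k-1$ states, and that is our lower bound instance.

\head{$k$-Item Prophet Inequality.}
Here we can sample each $X_i$, so $\OTild(\poly(n)\sqrt T)$ rounds give all the CDFs to accuracy about $T^{-1/4}$. We then return to the largest visit probability, and compute an approximate maximizer by dynamic programming on the estimates. As in~\cite{GKSW24}, each estimation error gets multiplied by the length of a confidence interval, which is also about $T^{-1/4}$. The product is small enough for $\sqrt T$ regret.

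\subsection{Further Related Work}

The value of a policy is linear in the indicators of the at most $(Ak)^H$ state-action paths that agree with it. Generic linear bandit algorithms~\cite[Chapter 22]{LS20} therefore give regret $\poly(k,H)\cdot\OTild(\sqrt{(Ak)^HT})$. Since $\beta\le A\cdot\min\{A,k-1\}$, this is also exponentially suboptimal.

Stochastic optimization with \emph{semi-bandit} feedback, where the probed variables are observed, is studied in~\cite{AGNZ24,HG26,ZN26,HKS26}. In particular, \cite{HG26} treat $k$-Item Prophet Inequality. These algorithms need the individual samples, which we never see. Singla and Wang~\cite{SW24} study bandit feedback for single-item revenue maximization.

Several of our tools are standard. Learning a policy backwards, stage by stage, appears in~\cite{BKNS03}, and the performance difference identity appears in~\cite{KL02}. Splitting a sampling budget over dyadic scales is Levin's work investment strategy (see~\cite{Gol14}), and it is also used in the search for a biased coin~\cite{JHR16}. Our hard instance is a combination lock~\cite{KAL16} with several good states per stage, similar to the benchmark in~\cite{MHKL20}.

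\section{Shrinking Action Sets via a Bounding Function}\label{sec:framework}

This section gives the part of the algorithm that is common to both theorems. It reduces regret minimization to finding a weight that is \emph{stable} and \emph{testable}.

\head{Notation.}
Let $V^\pi(s)$ be the expected reward of $\pi$ from state $s$ onward. Let $Q^\pi(s,a)$ be the same quantity when the first action is replaced by $a$. Let $d^\pi(v\mid s)$ be the probability that $\pi$ visits $v$ when started at $s$, and put $d^\pi(v):=d^\pi(v\mid s_1)$. Fix a policy $\pi^*$ that is optimal from every state, with value functions $V^*$ and $Q^*$. Telescoping along a trajectory of $\pi$ gives the performance difference identity
\begin{equation}\label{eq:pd}
V^\pi(s)-V^{\pi'}(s)~=~\sum_{v}d^\pi(v\mid s)\,\big(Q^{\pi'}(v,\pi(v))-V^{\pi'}(v)\big).
\end{equation}
For $s\in\St_h$, let $[\sigma,a,\pi]$ be the policy that plays $a$ at $s$, follows $\sigma$ at all other states of stages $1,\ldots,h$, and follows $\pi$ after stage $h$. Two such policies behave differently only when $s$ is visited, so
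\begin{equation}\label{eq:splice}
V([\sigma,b,\pi])-V([\sigma,a,\pi])~=~d^\sigma(s)\,\big(Q^\pi(s,b)-Q^\pi(s,a)\big).
\end{equation}

The algorithm keeps a nonempty set $B(s)$ of \emph{active} actions at each state. A policy is active if all its actions are, and $\Pi$ denotes the set of active policies. All parameters $c,\gamma,C,M$ below are at least $1$.

\begin{Definition}[Stable Weight]\label{def:stable}
A function $W$ from states to $[0,1]$ with $W(s_1)=1$ is \emph{$(c,\gamma)$-stable} if for all $\pi\in\Pi$, $h\le h'$, $s\in\St_h$ and $v\in\St_{h'}$,
\[
W(s)\cdot d^\pi(v\mid s)~\le~c\,\gamma^{h'-h}\,W(v).
\]
\end{Definition}

\begin{Definition}[Test]\label{def:test}
A \emph{$(C,M)$-test} for $W$ is a procedure $\test(s,\pi,\eta)$. Its input is a state $s$, an active policy $\pi$ for the later stages, and a tolerance $\eta\ge T^{-1/2}$. It plays active policies for at most $M/\eta^2$ episodes and returns a relation ``$b$ beats $a$'' on $B(s)$. Writing
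\[
\Delta(b,a)~:=~W(s)\,\big(Q^\pi(s,b)-Q^\pi(s,a)\big),
\]
the following must hold for all $a,b\in B(s)$ simultaneously, with probability at least $1-T^{-3}$:
\begin{itemize}
\item \emph{Soundness:} if $b$ beats $a$, then $\Delta(b,a)>\eta$.
\item \emph{Completeness:} if $\Delta(b,a)>C\eta$, then $b$ beats $a$.
\end{itemize}
\end{Definition}

Both of our weights satisfy $W(s)\le\max_{\sigma\in\Pi}d^\sigma(s)$, so \eqref{eq:splice} gives $\Delta\le1$. For $\eta\ge1$ the test can therefore return the empty relation without playing, and we only need to design tests for $\eta<1$. The algorithm does not need to know $W$.

\subsection{Action-Shrinking Algorithm}

One phase of the algorithm tests every state twice. The first test picks a good action, which is then used when testing earlier stages. The second test has a larger tolerance and decides which actions to discard.

\begin{algorithm}[h]
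\caption{Action-Shrinking Algorithm}\label{alg:shrink}
\KwIn{Active sets $B(\cdot)$ and accuracy $\eta$.}
\For{$h=H\to1$}{
Let $\eta_h:=cCkH\gamma^{H-h}\eta$.\\
\For{$s\in\St_h$}{
Run $\test(s,\hat\pi,\eta)$. Let $\hat\pi(s)$ be an unbeaten action.\\
Run $\test(s,\hat\pi,\eta_h)$. Let $B'(s)$ be the set of unbeaten actions.
}}
\KwOut{$B'(\cdot)$}
\end{algorithm}

All tests in the phase use the old sets $B(\cdot)$, so $W$ stays fixed. A sound relation is acyclic, so an unbeaten action exists. If a test fails and leaves no unbeaten action, we treat all actions as unbeaten.

\begin{Lemma}\label{lem:shrink}
Suppose we have:
\begin{itemize}
\item active sets with $\pi^*\in\Pi$;
\item a $(c,\gamma)$-stable weight $W$ and a $(C,M)$-test for it.
\end{itemize}
Let $\Lambda:=2(cCkH)^2\gamma^{H-1}$ and $\eta\ge T^{-1/2}$. Then Algorithm~\ref{alg:shrink} plays active policies for at most $2kHM/\eta^2$ episodes. If none of its tests fails, then:
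\begin{enumerate}[label=(\roman*)]
\item $\pi^*(s)\in B'(s)$ for every state $s$.
\item Every policy $\pi$ with $\pi(s)\in B'(s)$ for all $s$ satisfies $\opt-V(\pi)\le\Lambda\eta$.
\end{enumerate}
\end{Lemma}

We prove the lemma through the bounding function $\delta(s,a):=W(s)\big(V^*(s)-Q^*(s,a)\big)\ge0$. The first claim says that it does bound the regret.

\begin{Claim}\label{clm:bound}
Every $\pi\in\Pi$ satisfies $\opt-V(\pi)\le\sum_{h=1}^H\sum_{s\in\St_h}c\,\gamma^{h-1}\,\delta(s,\pi(s))$.
\end{Claim}
\begin{proof}
By \eqref{eq:pd}, $\opt-V(\pi)=\sum_s d^\pi(s)\big(V^*(s)-Q^*(s,\pi(s))\big)$. Stability applied from $s_1$ gives $d^\pi(s)\le c\gamma^{h-1}W(s)$ for $s\in\St_h$.
\end{proof}

The tests see $Q^{\hat\pi}$ rather than $Q^*$. The second claim says that $\eta_h$ covers the difference.

\begin{Claim}\label{clm:tail}
If no test fails, then for all $s\in\St_h$ and $a\in B(s)$ we have $0\le W(s)\big(Q^*(s,a)-Q^{\hat\pi}(s,a)\big)\le\eta_h$.
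\end{Claim}
\begin{proof}
The lower bound holds because $\pi^*$ is optimal. For any state $v$, let
\[
e(v):=\max\big\{0,\;Q^{\hat\pi}(v,\pi^*(v))-V^{\hat\pi}(v)\big\}.
\]
The action $\pi^*(v)$ is active and did not beat $\hat\pi(v)$ in the first test at $v$. So completeness gives $W(v)e(v)\le C\eta$.

Let $\pi\in\Pi$ be $\pi^*$ with its action at $s$ replaced by $a$, so that $V^\pi(s)=Q^*(s,a)$. Apply \eqref{eq:pd} with $\pi'=\hat\pi$, and move the term $v=s$ to the left side. Multiplying by $W(s)$ and using stability,
\[
W(s)\big(Q^*(s,a)-Q^{\hat\pi}(s,a)\big)~\le~\sum_{h'>h}\sum_{v\in\St_{h'}}W(s)\,d^\pi(v\mid s)\,e(v)~\le~kH\cdot c\gamma^{H-h}\cdot C\eta~=~\eta_h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
There are at most $2kH$ tests, each with tolerance at least $\eta$. This bounds the number of episodes. Now fix $s\in\St_h$ and write $a^*=\pi^*(s)$.

\noindent\textit{Statement (i).} For every $b\in B(s)$, Claim~\ref{clm:tail} gives
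\[
W(s)\big(Q^{\hat\pi}(s,b)-Q^{\hat\pi}(s,a^*)\big)~\le~W(s)\big(Q^*(s,b)-Q^*(s,a^*)\big)+\eta_h~\le~\eta_h.
\]
By soundness, $a^*$ is unbeaten in the second test.

\noindent\textit{Statement (ii).} If $a\in B'(s)$, then $a^*$ did not beat $a$ in the second test. By Claim~\ref{clm:tail} and completeness,
\[
\delta(s,a)~\le~W(s)\big(Q^{\hat\pi}(s,a^*)-Q^{\hat\pi}(s,a)\big)+\eta_h~\le~2C\eta_h.
\]
Claim~\ref{clm:bound} now bounds the regret by $\sum_h k\cdot c\gamma^{h-1}\cdot2C\eta_h=\Lambda\eta$.
\end{proof}

\subsection{Doubling Framework}

We combine the phases as in~\cite{GKSW24}. Let $M':=2kHM$ and start with all actions active. Run Algorithm~\ref{alg:shrink} with $\eta=1,\frac12,\frac14,\ldots$ as long as $\eta\ge\sqrt{M'/T}$, replacing $B$ by $B'$ after each phase. Then play any active policy. We stop as soon as $T$ episodes have been played.

\begin{Lemma}\label{lem:doubling}
Let $T\ge kH$. Suppose that every choice of active sets has a $(c,\gamma)$-stable weight with a $(C,M)$-test. Then the total regret is $O\big((cCkH)^2\gamma^{H-1}\sqrt{kHMT}\big)$.
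\end{Lemma}
\begin{proof}
We may assume $M'\le T$, since otherwise the bound exceeds $T$. There are at most $2T(1+\log_2T)$ tests, so their failures contribute $O(1)$ to the expected regret. Assume that none fails.

By Lemma~\ref{lem:shrink} and induction, $\pi^*$ stays active. Moreover, each episode of the phase with accuracy $\eta$ has regret at most $2\Lambda\eta$ (for $\eta=1$ this is trivial). That phase therefore costs at most $2\Lambda M'/\eta$. Summing the geometric series, all phases together cost at most $4\Lambda\sqrt{M'T}$. The last phase has $\eta<2\sqrt{M'/T}$, so the remaining episodes cost at most $2\Lambda\sqrt{M'T}$.
\end{proof}

\section{General MDPs}\label{sec:mdp}

We now prove Theorem~\ref{thm:mdp}(i). We may assume $T\ge kHA$, since otherwise the claimed bound exceeds $T$. Given the active sets, let $\sigma$ be a uniformly random active policy. That is, the actions $\sigma(s)$ are independent and uniform on $B(s)$. Our weight is
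\[
W(s)~:=~\sqrt{\E_\sigma\big[d^\sigma(s)^2\big]}.
\]
Section~\ref{sec:stable} shows that this weight is stable, and Section~\ref{sec:multiscale} shows that it is testable.

\subsection{Step 1: Stability via Second Moments}\label{sec:stable}

\begin{Lemma}\label{lem:stable}
The weight $W$ is $(4k,\sqrt\beta)$-stable.
\end{Lemma}

The constant $\beta$ enters through the following calculation for a single stage.

\begin{Claim}\label{clm:onestage}
Let $Z_1,\ldots,Z_m$ be independent Bernoulli variables of mean $1/A$, where $m\le k-1$. Then for all real $y_1,\ldots,y_m$ we have $\E\big[(\sum_iy_iZ_i)^2\big]\ge(\sum_iy_i)^2/\beta$.
\end{Claim}
\begin{proof}
By Cauchy--Schwarz, $\sum_iy_i^2\ge(\sum_iy_i)^2/(k-1)$. Hence
\[
\E\Big[\Big(\sum_iy_iZ_i\Big)^2\Big]=\frac{(\sum_iy_i)^2}{A^2}+\frac{A-1}{A^2}\sum_iy_i^2~\ge~\frac{A+k-2}{A^2(k-1)}\Big(\sum_iy_i\Big)^2.\qedhere
\]
\end{proof}

A stage may have $k$ states, one more than the claim allows. So we set one state aside. The visit probabilities in stage $g$ sum to $1$, so some state $z_g\in\St_g$ has
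\begin{equation}\label{eq:heavy}
W(z_g)~\ge~\E_\sigma[d^\sigma(z_g)]~\ge~1/k.
\end{equation}
Fix one such state in each stage and call it \emph{heavy}.

Now fix $\pi\in\Pi$ and a target $v\in\St_{h'}$. For a state $x\in\St_g$ with $g<h'$, let $\omega(x)$ be the probability that $\pi$, started at $x$, visits $v$ and visits no heavy state in stages $g+1,\ldots,h'-1$.

\begin{Claim}\label{clm:light}
For all $g<h'$ and $x\in\St_g$ we have $W(x)\,\omega(x)\le\beta^{(h'-g)/2}\,W(v)$.
\end{Claim}
\begin{proof}
At each state $u$, the event $\sigma(u)=\pi(u)$ has probability $1/|B(u)|\ge1/A$. So we can define Bernoulli variables $Z_u$ of mean exactly $1/A$ such that $Z_u=1$ implies $\sigma(u)=\pi(u)$, and the pairs $(\sigma(u),Z_u)$ are independent across states.

Consider the paths $p=(p_g,\ldots,p_{h'-1})$ with $p_g=x$ and $p_i\in\St_i\setminus\{z_i\}$ for $i>g$. Let $w(p)$ be the probability that $\pi$, started at $x$, follows $p$ and then enters $v$. Thus $\sum_pw(p)=\omega(x)$. If $Z_{p_i}=1$ for all $i$, then $\sigma$ does the same with the same probability. Therefore
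\[
d^\sigma(v)~\ge~d^\sigma(x)\cdot\Phi,\qquad\text{where}\quad\Phi:=\sum_pw(p)\prod_{i=g}^{h'-1}Z_{p_i}.
\]
The factor $d^\sigma(x)$ depends only on stages before $g$, so it is independent of $\Phi$. This gives $W(v)^2\ge W(x)^2\,\E[\Phi^2]$.

It remains to bound $\E[\Phi^2]$. Condition on the variables $Z_u$ of all stages but one. Then $\Phi$ is a linear form in at most $k-1$ variables of the remaining stage. By Claim~\ref{clm:onestage}, $\E[\Phi^2]\ge\E[\Phi_1^2]/\beta$, where $\Phi_1$ is $\Phi$ with that stage's variables set to $1$. The expression $\Phi_1$ is again linear in each of the other stages, so we can repeat the step. After all $h'-g$ stages we get $\E[\Phi^2]\ge\beta^{-(h'-g)}\omega(x)^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Clearly $W(s_1)=1$ and $W\le1$. Let $s\in\St_h$. The case $h=h'$ is trivial, so let $h<h'$. Classify the trajectories from $s$ to $v$ by the last heavy state, if any, that they visit strictly between stages $h$ and $h'$. By the Markov property,
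\[
d^\pi(v\mid s)~\le~\omega(s)+\sum_{g=h+1}^{h'-1}\omega(z_g).
\]
By \eqref{eq:heavy} we have $W(s)\le1\le kW(z_g)$. Applying Claim~\ref{clm:light} to each term,
\[
W(s)\,d^\pi(v\mid s)~\le~k\sum_{g=h}^{h'-1}\beta^{(h'-g)/2}\,W(v)~\le~\frac{k}{1-\beta^{-1/2}}\,\beta^{(h'-h)/2}\,W(v).
\]
Finally, $\beta\ge A\ge2$, so $1/(1-\beta^{-1/2})\le4$.
\end{proof}

\subsection{Step 2: A Multi-Scale Test}\label{sec:multiscale}

Fix $s$, $\pi$ and $\eta\in[T^{-1/2},1)$. For $a,b\in B(s)$ define the random variable
\[
Y_{ba}(\sigma)~:=~d^\sigma(s)\,\big(Q^\pi(s,b)-Q^\pi(s,a)\big).
\]
By \eqref{eq:splice}, it lies in $[-1,1]$ and can be estimated by playing two active policies. Its sign does not depend on $\sigma$, and $\Delta(b,a)^2=\E_\sigma[Y_{ba}^2]$. This second moment may come from many policies with a weak signal or from a few with a strong one. The test tries every scale, and spends about the same number of episodes on each.

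\begin{algorithm}[h]
\caption{Multi-Scale Test}\label{alg:test}
\KwIn{State $s$, policy $\pi$ for the later stages, and tolerance $\eta$.}
Let $J:=\lceil\log_2(1/\eta)\rceil$ and $L:=\lceil C_0\ln T\rceil$ for a large constant $C_0$. Write $x_j:=2^j\eta$.\\
\For{$j=1\to J$}{
Draw $4^jL$ independent uniformly random active policies $\sigma$.\\
For each drawn $\sigma$ and each $a\in B(s)$, play $[\sigma,a,\pi]$ for $\lceil L/x_j^2\rceil$ episodes. Let $\hat V(\sigma,a)$ be the average reward.\\
Declare that $b$ beats $a$ if at least $2L$ of the draws have $\hat V(\sigma,b)-\hat V(\sigma,a)>2x_j$.
}
\KwOut{All declared pairs.}
\end{algorithm}

\begin{Lemma}\label{lem:test}
Algorithm~\ref{alg:test} is a $(C,M)$-test for $W$ with $C=14\sqrt{\log_2T}$ and $M=O(A\log^3T)$.
\end{Lemma}
\begin{proof}
We have $1\le J\le\log_2T$ and $4^J\le4/\eta^2$. So the number of episodes is at most
\[
\sum_{j=1}^JA\cdot4^jL\Big(\frac{L}{4^j\eta^2}+1\Big)~\le~\frac{7AJL^2}{\eta^2}.
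\]
Consider the following events, for every scale $j$ and every pair $a,b$.
\begin{enumerate}[label=(\alph*)]
\item Each average $\hat V(\sigma,a)$ at scale $j$ is within $x_j/2$ of $V([\sigma,a,\pi])$.
\item If $\Prob_\sigma[Y_{ba}>x_j]\le4^{-j}$, then fewer than $2L$ draws at scale $j$ have $Y_{ba}>x_j$.
\item If $\Prob_\sigma[Y_{ba}>3x_j]\ge4^{1-j}$, then at least $2L$ draws at scale $j$ have $Y_{ba}>3x_j$.
\end{enumerate}
By Hoeffding's inequality, each average violates (a) with probability at most $2e^{-L/2}$. The count in (b) has mean at most $L$, and the count in (c) has mean at least $4L$. By the Chernoff bounds, each of these events fails with probability at most $e^{-L/3}$. Since $A\le T$, there are $\poly(T)$ events in total. For large $C_0$ they all hold with probability at least $1-T^{-3}$, and we assume that they do. By (a) and \eqref{eq:splice}, $\hat V(\sigma,b)-\hat V(\sigma,a)$ is then within $x_j$ of $Y_{ba}(\sigma)$.

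\noindent\textit{Soundness.} Suppose $b$ beats $a$ at scale $j$. Then at least $2L$ draws have $Y_{ba}>x_j$, so (b) gives $\Prob_\sigma[Y_{ba}>x_j]>4^{-j}$. Hence $\Delta(b,a)>0$ and $\Delta(b,a)^2>4^{-j}x_j^2=\eta^2$.

\noindent\textit{Completeness.} Suppose $\Delta(b,a)>0$ and $b$ does not beat $a$. At every scale, fewer than $2L$ draws have $Y_{ba}>3x_j$. So (c) gives $\Prob_\sigma[Y_{ba}>3x_j]<4^{1-j}$ for all $j\in[J]$. Since $0\le Y_{ba}\le1\le3x_{J+1}$,
\[
\Delta(b,a)^2~\le~(3x_1)^2+\sum_{j=1}^J(3x_{j+1})^2\cdot4^{1-j}~=~(36+144J)\,\eta^2~\le~C^2\eta^2.\qedhere
\]
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:mdp}(i)]
By Lemmas~\ref{lem:stable} and~\ref{lem:test}, we can apply Lemma~\ref{lem:doubling} with $c=4k$, $\gamma=\sqrt\beta$, $C=O(\sqrt{\log T})$ and $M=O(A\log^3T)$. The regret is
\[
O\Big(k^4H^2\log T\cdot\beta^{(H-1)/2}\cdot\sqrt{kHAT\log^3T}\Big)~=~O\Big(k^{4.5}H^{2.5}\sqrt{A\beta^{H-1}T}\,\log^{2.5}T\Big).
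\]
The algorithm only draws random actions and maintains averages and counters. So it needs $\poly(k,H,A,\log T)$ time per episode.
\end{proof}

\section{$k$-Item Prophet Inequality}\label{sec:prophet}

We now prove Theorem~\ref{thm:prophet}. We may assume $T\ge\max\{n^8,100\}$, since otherwise the trivial bound $kT$ suffices. Let $F_i(x):=\Prob[X_i\le x]$. We allow atoms, and a threshold $\tau$ accepts $X_i$ if and only if $X_i>\tau$.

Let $U_{i,j}$ be the optimal expected reward from $X_i,\ldots,X_n$ with $j$ copies left. Then $U_{n+1,j}=U_{i,0}=0$, and for $j\ge1$,
\begin{equation}\label{eq:dp}
U_{i,j}~=~\E\big[\max\{X_i+U_{i+1,j-1},\;U_{i+1,j}\}\big].
\end{equation}
The optimal threshold is $\tau^*_{i,j}=U_{i+1,j}-U_{i+1,j-1}$. It lies in $[0,1]$, because an extra copy never hurts and adds at most one value.

\begin{Claim}\label{clm:close}
If every threshold of a policy is within $w$ of the optimal one, then its expected reward from any $(i,j)$ lies in $[U_{i,j}-nw,\;U_{i,j}]$.
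\end{Claim}
\begin{proof}
The policy misses the maximum in \eqref{eq:dp} only if $X_i$ lies between its threshold and $\tau^*_{i,j}$. In that case it loses $|X_i-\tau^*_{i,j}|\le w$. Backward induction over the at most $n$ stages gives the claim.
\end{proof}

\subsection{Initialization}

Let $\xi:=T^{-1/4}/(13n^{3/2})$. Using threshold $0$ for $X_i$ and threshold $1$ for all other variables returns a sample of $X_i$. We take $\lceil2\xi^{-2}\ln T\rceil$ samples of each variable and form the empirical CDFs $\hat F_i$. Solving \eqref{eq:dp} under $\hat F$ gives values $\hat U_{i,j}$ and thresholds $\hat\tau_{i,j}$. Let $B_0(i,j)$ be the set of points of $\{0,\frac1T,\frac2T,\ldots,1\}$ within distance $3n\xi$ of $\hat\tau_{i,j}$.

\begin{Lemma}\label{lem:init}
The initialization takes $O(n^4\sqrt T\log T)$ rounds. With probability at least $1-2T^{-3}$, the following hold for all $i\in[n]$ and $j\in[k]$:
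\begin{enumerate}[label=(\roman*)]
\item $|\hat F_i(x)-F_i(x)|\le\xi$ for all $x$.
\item Every point of $B_0(i,j)$ is within $w:=5n\xi$ of $\tau^*_{i,j}$, and some point is within $1/T$ of it.
\end{enumerate}
\end{Lemma}
\begin{proof}
Statement (i) is the DKW inequality with a union bound over $i$. The maximum in \eqref{eq:dp} is a $1$-Lipschitz function of $X_i\in[0,1]$, so replacing $F_i$ by $\hat F_i$ changes its expectation by at most $\xi$. It is also $1$-Lipschitz in the two continuation values under the maximum norm. By induction $|\hat U_{i,j}-U_{i,j}|\le n\xi$, and so $|\hat\tau_{i,j}-\tau^*_{i,j}|\le2n\xi$. Our assumption on $T$ gives $1/T\le n\xi$, and (ii) follows.
\end{proof}

From now on we assume that these events hold. We regard the problem as an MDP with $n$ stages and $k+1$ states per stage. The states are the pairs $(i,j)$, and the start state is $(1,k)$. For $j\ge1$ the actions are the thresholds in $B_0(i,j)$, and accepting $X_i$ pays $X_i/k$, so that the total reward lies in $[0,1]$. States with $j=0$ have a single action and need no test. By Claim~\ref{clm:close}, restricting to these actions costs at most $n/T$ per round in the original scale.

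\subsection{A Test for the Largest Visit Probability}

For this MDP we use the weight
\[
W(s)~:=~\max_{\sigma\in\Pi}d^\sigma(s).
\]
It is $(1,1)$-stable. Indeed, follow a maximizer for $s$ in the stages before $s$, and follow $\pi$ afterwards. This policy is active and visits $v$ with probability at least $W(s)\,d^\pi(v\mid s)$.

\begin{Lemma}\label{lem:ptest}
For every choice of active sets, this weight has a polytime $(3,O(\log T))$-test.
\end{Lemma}

Fix $s=(i,j)$ with $j\ge1$, an active policy $\pi$, and $\eta\in[T^{-1/2},1)$. Let $\ell:=\min B(s)$ and $u:=\max B(s)$. Define the unknown number
\[
\theta~:=~k\,\big(V^\pi(i+1,j)-V^\pi(i+1,j-1)\big),
\]
where $V^\pi(n+1,\cdot)=0$. Raising the threshold from $a$ to $b$ rejects the values in $(a,b]$ and keeps a copy instead. So for active $a\le b$,
\begin{equation}\label{eq:qdiff}
Q^\pi(s,b)-Q^\pi(s,a)~=~\frac1k\int_{(a,b]}(\theta-x)\,dF_i(x).
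\end{equation}

Let $\hat d^\sigma$ denote visit probabilities under the empirical distributions. By dynamic programming, compute $\hat W:=\max_{\sigma\in\Pi}\hat d^\sigma(s)$ and a maximizer $\hat\sigma$. For a real parameter $\vartheta$ and active $a\le b$, define
\[
G_\vartheta(b,a)~:=~\frac{\hat W}{k}\int_{(a,b]}(\vartheta-x)\,d\hat F_i(x),\qquad G_\vartheta(a,b):=-G_\vartheta(b,a).
\]
The test measures the two extreme thresholds and uses the result to calibrate $\vartheta$. This is how \cite{GKSW24} estimate their bounding function for $k=1$.

\begin{algorithm}[h]
\caption{Test for $k$-Item Prophet Inequality}\label{alg:ptest}
\KwIn{State $s$, policy $\pi$ for the later stages, and tolerance $\eta$.}
Play $[\hat\sigma,u,\pi]$ and $[\hat\sigma,\ell,\pi]$ for $\lceil C_0\eta^{-2}\ln T\rceil$ rounds each, for a large constant $C_0$. Let $\hat D$ be the first average reward minus the second.\\
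If $\hat W\cdot(\hat F_i(u)-\hat F_i(\ell))>0$, let $\hat\theta$ solve $G_{\hat\theta}(u,\ell)=\hat D$. Otherwise let $\hat\theta:=0$.\\
Declare that $b$ beats $a$ if $G_{\hat\theta}(b,a)>2\eta$.\\
\KwOut{All declared pairs.}
\end{algorithm}

We first show that the coarse estimates would be accurate enough if we knew $\theta$.

\begin{Claim}\label{clm:product}
For both $p=W(s)$ and $p=d^{\hat\sigma}(s)$, and for all $a,b\in B(s)$,
\[
\big|\,p\cdot\big(Q^\pi(s,b)-Q^\pi(s,a)\big)-G_\theta(b,a)\,\big|~\le~\eta/4.
\]
\end{Claim}
\begin{proof}
By antisymmetry we may assume $a\le b$. Each transition probability changes by at most $\xi$ when $F$ is replaced by $\hat F$. Coupling the two processes gives $|d^\sigma(s)-\hat d^\sigma(s)|\le n\xi$ for every $\sigma$. Hence $|p-\hat W|\le n\xi$ for both choices of $p$.

By Lemma~\ref{lem:init} and Claim~\ref{clm:close}, $|\theta-\tau^*_{i,j}|\le nw$. So $|\theta-x|\le2nw$ for all $x\in[\ell,u]$, and also $u-\ell\le2w$. In particular, the integral in \eqref{eq:qdiff} has absolute value at most $2nw$. Let $E:=F_i-\hat F_i$. Integration by parts gives
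\[
\Big|\int_{(a,b]}(\theta-x)\,dE(x)\Big|~=~\Big|(\theta-b)E(b)-(\theta-a)E(a)+\int_a^bE(x)\,dx\Big|~\le~6nw\xi.
\]
Since $\hat W\le1$ and $k\ge1$, the total error is at most
\[
n\xi\cdot2nw+6nw\xi~\le~40n^3\xi^2~\le~\frac1{4\sqrt T}~\le~\frac\eta4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ptest}]
Algorithm~\ref{alg:ptest} plays only active policies, for $O(\eta^{-2}\log T)$ rounds. By \eqref{eq:splice} and Hoeffding's inequality, with probability at least $1-T^{-3}$ the value $\hat D$ is within $\eta/4$ of $d^{\hat\sigma}(s)\big(Q^\pi(s,u)-Q^\pi(s,\ell)\big)$. Claim~\ref{clm:product} then gives $|\hat D-G_\theta(u,\ell)|\le\eta/2$.

If $\hat W\cdot(\hat F_i(u)-\hat F_i(\ell))=0$, then $G_{\hat\theta}$ and $G_\theta$ both vanish on all active pairs. Otherwise, since $\hat F_i$ is monotone, all $a,b\in B(s)$ satisfy
\[
|G_{\hat\theta}(b,a)-G_\theta(b,a)|~=~\frac{\hat W}k\,|\hat\theta-\theta|\,|\hat F_i(b)-\hat F_i(a)|~\le~|G_{\hat\theta}(u,\ell)-G_\theta(u,\ell)|~\le~\frac\eta2.
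\]
In both cases, Claim~\ref{clm:product} with $p=W(s)$ gives $|G_{\hat\theta}(b,a)-\Delta(b,a)|\le3\eta/4$. So the test is sound, and it is complete with $C=3$.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:prophet}]
Each round has regret at most $k$, so the initialization costs $O(n^4k\sqrt T\log T)$. Its failure probability adds $O(1)$, and restricting to the sets $B_0(i,j)$ adds at most $n$.

Afterwards we apply Lemma~\ref{lem:doubling} with $n$ stages, $k+1$ states per stage, $c=\gamma=1$, $C=3$ and $M=O(\log T)$. That lemma does not depend on the number of actions, and it gives regret $O((nk)^{2.5}\sqrt{T\log T})$ in the scaled MDP. Multiplying by $k$ and using $k\le n$, the total regret is $O(n^4k^2\sqrt T\log T)$. Every step takes $\poly(n,T)$ time.
\end{proof}

\section{Lower Bound}\label{sec:lower}

In this section we prove Theorem~\ref{thm:mdp}(ii). Write $D:=A\beta^{H-1}$.

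\head{The Instance.}
The start state is \emph{live}. Each later stage has $k-1$ live states and one \emph{dead} state. Each live state $s$ has a secret key $\kappa(s)$, drawn independently and uniformly from the $A$ actions.
\begin{itemize}
\item In stages $h<H$ there is no reward. Playing the key at a live state leads to a uniformly random live state of the next stage. Every other state-action pair leads to the dead state.
\item In stage $H$, playing the key at a live state gives a Bernoulli reward of mean $\frac12+\epsilon$. Every other state-action pair gives a Bernoulli reward of mean $\frac12$.
\end{itemize}
Let $f_\kappa(\pi)$ be the probability that $\pi$ plays the key in all $H$ stages. The feedback for $\pi$ is a Bernoulli variable of mean $\frac12+\epsilon f_\kappa(\pi)$, and $\opt=\frac12+\epsilon$.

\begin{Lemma}\label{lem:lower}
Let $\epsilon:=\min\{\frac14,\sqrt{D/(32T)}\}$. Suppose an algorithm chooses a policy $\pi$ after at most $T$ episodes. Then $\E[\opt-V(\pi)]\ge\epsilon/4$, where the expectation includes the choice of $\kappa$.
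\end{Lemma}

The proof needs two moments of $f_\kappa$.

\begin{Claim}\label{clm:moments}
Every fixed policy $\pi$, possibly randomized and history-dependent, satisfies $\E_\kappa[f_\kappa(\pi)]=A^{-H}$ and $\E_\kappa[f_\kappa(\pi)^2]\le1/D$.
\end{Claim}
\begin{proof}
By linearity and Jensen's inequality we may assume that $\pi$ is deterministic. Let $v=(v_1,\ldots,v_H)$ be a uniformly random sequence of live states, one from each stage. Let $a_h(v)$ be the action of $\pi$ in stage $h$ after it has seen $v_1,\ldots,v_h$. This action does not depend on $\kappa$, and
\[
f_\kappa(\pi)~=~\Prob_v\big[a_h(v)=\kappa(v_h)\text{ for all }h\big].
\]
The first moment follows at once.

For the second moment, take an independent copy $v'$ of $v$. Given $v$ and $v'$, the probability over $\kappa$ that both play the key in stage $h$ is at most $1/A$ if $v_h=v'_h$, and equals $1/A^2$ otherwise. Keys in different stages are independent. We have $v_1=v_1'$, and for $h\ge2$ the events $v_h=v'_h$ are independent with probability $1/(k-1)$. Therefore
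\[
\E_\kappa[f_\kappa(\pi)^2]~\le~\frac1A\Big(\frac1{(k-1)A}+\frac{k-2}{(k-1)A^2}\Big)^{H-1}~=~\frac1{A\beta^{H-1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $P_\kappa$ be the law of the whole interaction, including the chosen policy, when the keys are $\kappa$. Let $P_0$ be its law when every feedback is a fair coin. The law $P_0$ does not depend on $\kappa$. For $0\le x\le\frac14$, the KL divergence from a fair coin to a coin of mean $\frac12+x$ is $-\frac12\ln(1-4x^2)\le4x^2$. By the chain rule and Claim~\ref{clm:moments},
\[
\E_\kappa\big[\mathrm{KL}(P_0\,\|\,P_\kappa)\big]~\le~4\epsilon^2\sum_{t\le T}\E_{P_0}\E_\kappa\big[f_\kappa(\pi^{(t)})^2\big]~\le~\frac{4\epsilon^2T}{D}~\le~\frac18.
\]
Pinsker's and Jensen's inequalities give $\E_\kappa[\mathrm{TV}(P_0,P_\kappa)]\le\frac14$. Since $f_\kappa\in[0,1]$,
\[
\E_\kappa\E_{P_\kappa}[f_\kappa(\pi)]~\le~\E_{P_0}\E_\kappa[f_\kappa(\pi)]+\frac14~=~A^{-H}+\frac14~\le~\frac34.
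\]
The lemma follows because $\opt-V(\pi)=\epsilon\,(1-f_\kappa(\pi))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mdp}(ii)]
Apply Lemma~\ref{lem:lower} to each of $\pi^{(1)},\ldots,\pi^{(T)}$. The regret, averaged over $\kappa$, is at least $\epsilon T/4\ge\frac1{24}\min\{T,\sqrt{DT}\}$. So some choice of keys gives at least this much regret.
\end{proof}

\appendix
\section{Basic Probabilistic Inequalities}

We use the following standard results.

\begin{Theorem}[Hoeffding]
If $\bar X$ is the average of $N$ i.i.d.\ variables in $[0,1]$, then $\Prob[|\bar X-\E\bar X|\ge x]\le2e^{-2Nx^2}$ for all $x>0$.
\end{Theorem}

\begin{Theorem}[Chernoff]
Let $Z$ be a sum of independent Bernoulli variables. If $\E Z\le\mu$, then $\Prob[Z\ge2\mu]\le e^{-\mu/3}$. If $\E Z\ge\mu$, then $\Prob[Z\le\mu/2]\le e^{-\mu/8}$.
\end{Theorem}

\begin{Theorem}[Dvoretzky--Kiefer--Wolfowitz, with Massart's constant]
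If $\hat F$ is the empirical CDF of $N$ i.i.d.\ samples from a CDF $F$, then $\Prob[\sup_y|\hat F(y)-F(y)|>x]\le2e^{-2Nx^2}$ for all $x>0$.
\end{Theorem}

\begin{Theorem}[Pinsker]
Any two probability measures $P$ and $P'$ on the same space satisfy $\mathrm{TV}(P,P')\le\sqrt{\mathrm{KL}(P\,\|\,P')/2}$.
\end{Theorem}

\end{document}
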